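# Critical dimensions for the stochastic mean-field model of distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete graph with independent edge weights is used as a substitute for the distances between $n$ random points in high dimension. We determine the dimensions in which this substitution is correct. Place $n$ uniform points on the unit sphere of $\mathbb R^d$, and weight each pair by an increasing function of its distance. We prove that the light edges can be coupled with those of the mean-field model, up to total discrepancy $o(n)$, if and only if $d/\log n\to\infty$. Above this threshold, every additive optimization problem with capped costs has the same first-order value in both models, whatever its constraints.

Shortest paths have other critical dimensions. For weights distributed as a positive power of a uniform variable, the mean-field limit laws for weight and hopcount hold when $d\ge(2+\varepsilon)\log n/\log\log n$, and the constant $2$ is sharp. For negative powers of an exponential variable, where the hopcount converges to an integer $k$, the critical dimension is of order $(\log n)^{k/(k-1)}$. We identify the limit law in this last critical window.

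## 1. Introduction

The complete graph $K_n$ with independent and identically distributed (i.i.d.) edge weights is called the *stochastic mean-field model of distance*. It is the setting for many of the sharpest results in probabilistic combinatorial optimization. These include the limits for the minimal spanning tree [12], the assignment problem [1] and the traveling salesman problem [21], and the limit laws for the shortest path [14].

The number of edges on the shortest path, or *hopcount*, is sensitive to the weight distribution. Let $E$ be a standard exponential variable. For weights $E^\beta$ with $\beta>0$, Bhamidi and van der Hofstad [6] proved a central limit theorem on the scale $\log n$. For weights $E^{-s}$, Bhamidi, van der Hofstad and Hooghiemstra [7] proved that the hopcount converges to a constant, for all but countably many $s>0$.

One reason for studying the model is geometric. Distances between random points are dependent, but the dependence should fade as the dimension grows. Mézard and Parisi [19] took independent weights as the starting point of an expansion for Euclidean matching, and [7, Section 3] presents the model as a tractable version of random points in high dimension. Locally the approximation is easy to justify, since the neighborhood of a point becomes a tree. This says little about shortest paths, which leave every bounded neighborhood, or about problems such as minimum bisection, whose value is not determined by local structure.

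We compare the two models directly. Let $X_1,\ldots,X_n$ be i.i.d. with the uniform law $\sigma$ on the unit sphere of $\mathbb R^d$. Define
$$
U(x,y)=\sigma\{z:|x-z|\le|x-y|\},\qquad U_{ij}=U(X_i,X_j).
$$
Then $U_{ij}$ is an increasing function of $|X_i-X_j|$ and is uniform on $(0,1)$. We consider two models.

(a) *Euclidean model*: the edge weights are a given increasing function of the $U_e$.

(b) *Mean-field model*: they are the same function of i.i.d. uniform variables $U^*_e$.

By rotation invariance, the $U_e$ are independent along any forest. The models therefore differ only through cycles.

*Aim of this paper*: We find how fast $d=d_n$ must grow for the Euclidean model to behave like the mean-field model. We do so for all extensive optimization problems simultaneously, and for the shortest path in the regimes of both [6] and [7].

Throughout, $n\to\infty$ and $d=d_n\to\infty$. We write $\stackrel d\longrightarrow$ and $\stackrel{\mathbb P}\longrightarrow$ for convergence in distribution and in probability, and *w.h.p.* means with probability tending to one. The letter $Z$ denotes a standard normal variable, and $c,C$ are positive constants that may change from line to line. We write $W_n$ for the minimal weight of a path from $1$ to $n$, and $H_n$ for the least number of edges of a path attaining it.

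## 2. Results

The lightest edges at a vertex have $U_e$ of order $1/n$. We compare the models on this scale through
$$
\mathsf d_K(U,U^*)=\frac1n\sum_e\big|\min(nU_e,K)-\min(nU^*_e,K)\big|,\qquad K>0.
$$

**Theorem 2.1 (Coupling with the mean-field model).**

(a) *If $d/\log n\to\infty$, there are couplings of $U$ and $U^*$ under which $\mathbb E\,\mathsf d_K(U,U^*)\to0$ for every $K$.*

(b) *If $\liminf d/\log n<\infty$, there is a $K$ such that $\limsup\mathbb E\,\mathsf d_K(U,U^*)>0$ under every sequence of couplings.*

**Corollary 2.2 (All optimization problems at once).** *Let $d/\log n\to\infty$, and let $\psi:[0,\infty)\to\mathbb R$ be continuous and eventually constant. Under the couplings of Theorem 2.1,*
$$
\mathbb E\,\sup_{\mathcal F}\Big|\min_{F\in\mathcal F}\sum_{e\in F}\psi(nU_e)-\min_{F\in\mathcal F}\sum_{e\in F}\psi(nU^*_e)\Big|=o(n),
$$
*where the supremum runs over all nonempty families $\mathcal F$ of edge sets of $K_n$.*

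No symmetry, locality or convexity is assumed. With $\psi(x)=\min(x,K)^\beta$, the corollary covers matchings, tours and Steiner trees with capped edge costs. With $\psi(x)=(K-x)_+$, it covers weighted bisection.

We turn to shortest paths. Fix $\beta>0$ and put $\lambda=\Gamma(1+1/\beta)^\beta$. Consider the tree in which the weights of the edges from each vertex to its children form an independent Poisson process of intensity $t^{1/\beta-1}dt/\Gamma(1/\beta)$ on $(0,\infty)$. Let $h(v)$ be the weight of the path from the root to $v$. The martingale $\sum_{|v|=\ell}e^{-h(v)}$ has mean one and is bounded in $L^2$. Its limit $M$ is almost surely positive, because every vertex has infinitely many children.

**Theorem 2.3 (Weight and hopcount for positive powers).** *Give the Euclidean model the weights $U_e^\beta$, and fix $\varepsilon\in(0,1)$.*

(a) *If $d\ge(2+\varepsilon)\log n/\log\log n$, then*
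$$
\Big(\lambda n^\beta W_n-\log n,\ \frac{H_n-\beta\log n}{\beta\sqrt{\log n}}\Big)\stackrel d\longrightarrow(\Xi,Z).
$$
*Here $\Xi$ is independent of $Z$, and $\mathbb P(\Xi>t)=\mathbb E\exp(-\beta e^tMM')$ with $M'$ an independent copy of $M$.*

(b) *If $d\le(2-\varepsilon)\log n/\log\log n$, then $n^\beta W_n/\log n\stackrel{\mathbb P}\longrightarrow\infty$.*

The limit in (a) is the mean-field limit of [6]. Replacing $U_e$ by the exponential variable $-\log(1-U_e)$ changes the rescaled weight of every relevant path by $o(1)$, so the theorem holds for that choice too.

For the regime of [7], use the weights $(\log(1/U_e))^{-s}$, which are distributed as $E^{-s}$. Assume that $g_s(j)=j^{s+1}/(j-1)^s$ has a unique minimizer $k$ among the integers $j\ge2$. Let $F_j$ be the distribution function of a sum of $j$ independent copies of $E^{-s}$, and define $w_n(t)$ by $n^{k-1}F_k(w_n(t))=e^t$. In the mean-field model, $H_n=k$ w.h.p. and $\mathbb P(W_n>w_n(t))\to\exp(-e^t)$ [7].

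**Theorem 2.4 (Bounded hopcounts).** *Give the Euclidean model these weights, assume $d/\log n\to\infty$, and put*
$$
a_n=\sqrt d\,\Big(\frac{2(k-1)\log n}{kd}\Big)^{k/2}.
$$

(a) *If $a_n\to a\in[0,\infty)$, then $H_n=k$ w.h.p., and for every $t\in\mathbb R$,*
$$
\mathbb P(W_n>w_n(t))\to\mathbb E\exp\big(-e^{\,t+aZ-a^2/2}\big).
$$

(b) *If $a_n\to\infty$, then $\mathbb P(W_n>w_n(t))\to1$ for every $t$.*

Within this range of dimensions, the Gumbel law of [7] thus holds exactly when $d/(\log n)^{k/(k-1)}\to\infty$.

The thresholds can be understood as follows. The endpoints of a light edge have inner product close to a deterministic value $\rho$. A hemisphere cuts fewer than half of the light edges unless $\rho\to0$, and $\rho\to0$ means $d/\log n\to\infty$. Along a path of $k$ light edges, the expected inner product decays to $\rho^k$, while two unrelated points have inner product of order $d^{-1/2}$. The path therefore forgets its starting point when $\sqrt d\rho^k\to0$. Taking $k=\beta\log n$ gives the threshold of Theorem 2.3. Taking $k$ fixed, with the value of $\rho$ appropriate to that regime, gives $a_n$.

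*Organization of the paper*: Section 3 places the results in context. Section 4 contains the proofs.

## 3. Discussion

(a) *Mean-field and Euclidean models*: Penrose [20] showed that local statistics of the Euclidean minimal spanning tree approach their mean-field values as the dimension grows. Such results belong to the local weak convergence method surveyed in [2]. Corollary 2.2 does not require the optimal solution to be locally determined. It transfers a first-order result from one model to the other without solving either.

(b) *Random geometric graphs*: Theorem 2.1 implies that the spherical random geometric graph of fixed mean degree and the Erdős–Rényi graph of the same mean degree can be coupled to differ in $o(n)$ edges when $d/\log n\to\infty$. Bubeck, Ding, Eldan and Rácz [8] showed that triangles distinguish these graphs when $d=o(\log^3n)$. Liu, Mohanty, Schramm and Yang [16] proved closeness in total variation for $d\ge C\log^{36}n$.

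The closest result that we know is the coupling of Bangachev and Bresler [3]. It allows growing degrees, but requires $d$ to exceed the mean degree by a higher power of $\log n$. Theorem 2.1 finds the exact threshold for bounded degrees. It also shows that the models are equivalent for optimization in a range of dimensions where a statistician can tell them apart.

(c) *First passage percolation*: The universality classes on $K_n$ were studied in [6, 7, 11], and Dey and Kim [10] treat inhomogeneous independent weights. Euclidean first passage percolation in fixed dimension goes back to Howard and Newman [13]. We know of no earlier limit laws for Euclidean shortest paths in growing dimension. Theorem 2.1 cannot be used for this purpose, since changing $o(n)$ edges may change the shortest path entirely. Indeed, Theorem 2.3 holds in dimensions where the coupling does not exist.

(d) *Proof techniques*: The main estimate, Proposition 4.3, says that the Euclidean weights on a graph of bounded degree and large girth have almost the product density. It uses the Ihara–Bass identity [5], whose connection with Bethe approximations is due to Watanabe and Fukumizu [22].

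This estimate says nothing about absent edges. We handle them by perturbing the points slightly, which exhibits the light edges as an independent thinning of a much denser graph. Marton's method [18] then turns an entropy bound into a coupling. For shortest paths we use the Stein–Chen method, following [7]. The description of near-optimal paths by a Cox process is taken from work on Erdős–Rényi graphs [9, 17].

(e) *Open problems*: We do not remove the cap on the costs in Corollary 2.2. That would need a problem-specific argument to repair the last $o(n)$ edges. We also leave open the critical window in Theorem 2.3, and the precise behavior of the hopcount below it.

## 4. Proofs

Section 4.1 collects estimates on the sphere. Section 4.2 proves the density bound, and Section 4.3 deduces Theorem 2.1 and Corollary 2.2. Theorems 2.3 and 2.4 are proved in Sections 4.4 and 4.5. We write $L=\log n$.

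### 4.1. Geometry of the sphere

A coordinate $V$ of a uniform point has density $f(z)=c_d(1-z^2)^{(d-3)/2}$, where $c_d\sim\sqrt{d/2\pi}$. It satisfies $\mathbb Ee^{tV}\le e^{t^2/2d}$. Let $\bar F(z)=\mathbb P(V\ge z)$, so that $U(x,y)=\bar F(\langle x,y\rangle)$. Differentiating $(1-z^2)^{(d-1)/2}/z$ gives
$$
\bar F(z)=c_d\frac{(1-z^2)^{(d-1)/2}}{(d-1)z}\Big(1+O\Big(\frac1{dz^2}\Big)\Big),\qquad 0<z<1.\tag{4.1}
$$
Define $\rho$ by $\bar F(\rho)=1/n$, and put $D=d\rho^2$. By (4.1),
$$
1-\rho^2=n^{-(2+o(1))/d},\qquad D\asymp\min(d,L),\tag{4.2}
$$
and $D\sim2L$ when $d/L\to\infty$.

Also $f(z)/\bar F(z)\sim dz/(1-z^2)$ when $\sqrt d\,z\to\infty$. Hence, with $\delta=\rho(1-\rho)/10$,
$$
e^{-cD}\le nU(x,y)\le e^{cD}\quad\Longrightarrow\quad|\langle x,y\rangle-\rho|\le\delta.\tag{4.3}
$$
If $y'$ is uniform subject to $\langle y,y'\rangle=z$, then for every unit vector $x$,
$$
\langle x,y'\rangle=z\langle x,y\rangle+\sqrt{(1-z^2)(1-\langle x,y\rangle^2)}\;T,\tag{4.4}
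$$
where $T$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$.

Fix $\beta>0$, put $\xi(x,y)=\lambda(nU(x,y))^\beta$, and let $\nu$ be the Gamma distribution with shape $1/\beta$ and rate one. For uniform $y$, we have $n\mathbb P(\xi(x,y)\in dt)=e^t\nu(dt)$ on $[0,\lambda n^\beta]$. Therefore
$$
q(x,y)=c_n\,n\,e^{-\xi(x,y)}
$$
is a symmetric transition density with respect to $\sigma$, for a constant $c_n\ge1$ that tends to one faster than any power of $n$.

Let $(Y_i)$ be the corresponding walk, with $Y_0$ uniform unless stated otherwise, and let $S_k=\sum_{i\le k}\xi(Y_{i-1},Y_i)$. The step weights are i.i.d. with law $\nu$ conditioned on $[0,\lambda n^\beta]$. This conditioning is negligible over $O(L)$ steps. We write $q^k$ for the $k$-step density.

**Lemma 4.1 (Closing a cycle).** *For all $k\ge3$ and all $x$, we have $q^k(x,x)\le Cne^{-cD}$.*

*Proof.* We have $q^k(x,x)=\mathbb E\,q(Y_{k-1},Y_0)$ and $q\le2n$. By (4.3), it suffices to prove
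$$
\mathbb P(\langle Y_0,Y_{k-1}\rangle\ge\rho-\delta)\le Ce^{-cD}.
$$
Put $z=\langle Y_0,Y_1\rangle$ and $r=\langle Y_1,Y_{k-1}\rangle$. By (4.3), $|z-\rho|\le\delta$ outside an event of probability $Ce^{-cD}$. By (4.1),
$$
\mathbb P\Big(r>\frac{1+\rho}2\Big)\le2n\bar F\Big(\frac{1+\rho}2\Big)\le C(3/4)^{d/2}.
$$
Outside these two events,
$$
\rho-\delta-zr\ge\tfrac35\rho(1-r),\qquad\sqrt{(1-z^2)(1-r^2)}\le3(1-r).
$$
Apply (4.4) to the reversed step from $Y_1$ to $Y_0$. The event in question then requires $T\ge\rho/5$, which has probability at most $e^{-cD}$. ∎

**Lemma 4.2 (Mixing).** *Suppose $d\ge(2+\varepsilon)L/\log L$. There is $\alpha\in(0,1/2)$ such that the following hold, with $k_0=\lceil L^{1-\alpha}\rceil$.*

(a) *For $k\ge k_0$, the walk can be coupled with a uniform point $Y'$, independent of $Y_0$ and of the step weights, so that $\mathbb E|Y_k-Y'|\le d^{-1}\exp(-L^{\alpha/2})$.*

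(b) *For $1\le R\le L^{O(1)}$, the function $y\mapsto\min(nU(x,y),R)$ has Lipschitz constant at most $dL^{O(1)}$.*

*Proof.* By (4.2), we can choose $\alpha$ with $1-\rho^2\ge L^{-1+2\alpha}$.

Start a second walk at an independent uniform point. When the two walks are at $y$ and $y'$, obtain the second walk's step from the first by the plane rotation that takes $y$ to $y'$. The second walk stays uniform, conditionally on all the step weights. A step with inner product $z$ multiplies the distance between the walks by $(z^2+(1-z^2)T^2)^{1/2}$. Thus $\mathbb E|Y_k-Y'|\le2\kappa^k$, where
$$
\kappa^2=\mathbb E\Big[z^2+\frac{1-z^2}{d-1}\Big].
$$
If $d\le L^2$, then (4.3) gives $\kappa\le1-cL^{-1+2\alpha}$. If $d>L^2$, then $q\le2n$ and the tail bound for $V$ give $\mathbb Ez^2\le CL/d$, so $\kappa\le Cd^{-1/4}$. In either case (a) follows.

In (b), the Lipschitz constant is at most $nf(z_R)$, where $\bar F(z_R)=R/n$. By (4.1) and (4.3), this is at most $CRd/(1-\rho)$. ∎

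### 4.2. The joint density on a graph of large girth

In this section $d/L\to\infty$, so $\rho\to0$. Put $y_e=\log(nU_e)$, which has density $e^y/n$ on $(-\infty,L)$. Let $\gamma_n=\lceil10\log L\rceil$.

**Proposition 4.3 (Almost product density).** *Fix an integer $\Delta$ and a compact interval $\mathcal I$. Let $\mathsf G$ be a graph on $\{1,\ldots,n\}$ with degrees at most $\Delta$ and no cycle shorter than $\gamma_n$. On $\mathcal I^{\mathsf G}$, the joint density of $(y_e)_{e\in\mathsf G}$ is at most*
$$
e^{o(n)}\prod_{e\in\mathsf G}\frac{e^{y_e}}n,
$$
*uniformly in $\mathsf G$ and in the argument.*

*Proof.* Let $\mathsf G$ have $m\le\Delta n/2$ edges, and let $f_{\mathsf G}$ be the joint density of the inner products $z_e$ along these edges. If $y_e\in\mathcal I$, then $z_e=\rho+O(1/(d\rho))$, and consequently
$$
f(z_e)=(1+o(1))\sqrt{\frac d{2\pi}}\,(1-\rho^2)^{d/2}\exp\Big(-\frac{d\rho(z_e-\rho)}{1-\rho^2}\Big).\tag{4.5}
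$$
We must show that $f_{\mathsf G}(z)\le e^{o(n)}\prod_ef(z_e)$.

*Step 1: a Gaussian change of measure.* Write $X_u=\mathbf g_u/|\mathbf g_u|$ with independent standard Gaussian vectors $\mathbf g_u$. Let $\Sigma_{uv}=\langle\mathbf g_u,\mathbf g_v\rangle$, and consider the $n+m$ entries of $\Sigma$ indexed by the vertices and edges of $\mathsf G$. Norms and directions are independent. So the density of these entries at the point $\Sigma_{uu}=d$, $\Sigma_e=dz_e$ equals $\chi^nd^{-m}f_{\mathsf G}(z)$, where $\chi\sim(4\pi d)^{-1/2}$ is the $\chi^2_d$ density at $d$.

Let $A$ be the adjacency matrix of $\mathsf G$ and $\mathsf D$ its diagonal matrix of degrees. Put
$$
Q=I+\frac{\rho^2\mathsf D-\rho A}{1-\rho^2},
$$
so that $\|Q-I\|=O(\Delta\rho)$. Change the measure so that the $d$ coordinate vectors $(\mathbf g_u^{(j)})_{u\le n}$ are independent with law $N(0,Q^{-1})$. The original measure has density
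$$
\det(Q)^{-d/2}\exp\big(\tfrac12\operatorname{tr}((Q-I)\Sigma)\big)
$$
with respect to the new one. This depends only on the chosen entries of $\Sigma$. If $\tilde f$ is their new density at the point above, then
$$
f_{\mathsf G}(z)=d^m\chi^{-n}\,\tilde f\,\det(Q)^{-d/2}\prod_e\exp\Big(-\frac{d\rho(z_e-\rho)}{1-\rho^2}\Big).\tag{4.6}
$$
All these densities exist and are continuous, by the Fourier bound in Step 3.

*Step 2: the determinant.* Let $B$ be the non-backtracking matrix of $\mathsf G$. The Ihara–Bass identity [5] states that
$$
\det(I-\rho B)=(1-\rho^2)^{m-n}\det\big(I-\rho A+\rho^2(\mathsf D-I)\big).
$$
Hence $\det Q=(1-\rho^2)^{-m}\det(I-\rho B)$.

We have $\operatorname{tr}B^j=0$ for $j<\gamma_n$, and $0\le\operatorname{tr}B^j\le n\Delta^j$ for all $j$. Therefore
$$
0\le-d\log\det(I-\rho B)=d\sum_j\frac{\rho^j\operatorname{tr}B^j}j\le dn\sum_{j\ge\gamma_n}(\Delta\rho)^j=o(n).
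$$
For the last step, use $\Delta\rho\le1/e$ if $d\le L^2$, and $\rho\le2d^{-1/4}$ otherwise. Thus
$$
\det(Q)^{-d/2}=e^{o(n)}(1-\rho^2)^{dm/2}.\tag{4.7}
$$

*Step 3: Fourier inversion.* Let $\theta=(\theta_a)$ be indexed by the vertices and edges. Let $\Theta$ be the symmetric matrix with entries $2\theta_u$ on the diagonal, $\theta_e$ on the edges, and zero elsewhere. Under the new measure, the characteristic function of the chosen entries has modulus
$$
\det\big(I+(Q^{-1/2}\Theta Q^{-1/2})^2\big)^{-d/4}\le\det\big(I+\|Q\|^{-2}\Theta^2\big)^{-d/4},
$$
by comparison of singular values. Since $\|Q\|=1+o(1)$,
$$
\tilde f\le e^{o(n)}(2\pi)^{-n-m}\mathcal J,\qquad\text{where }\ \mathcal J=\int\det(I+\Theta^2)^{-d/4}\,d\theta.
$$
We compare $\mathcal J$ with
$$
\mathcal J_0=\int e^{-d\operatorname{tr}\Theta^2/4}\,d\theta=(\pi/d)^{n/2}(2\pi/d)^{m/2}.
$$

Fix a small $\eta>0$, and call a coordinate $a$ *large* if $|\theta_a|>\eta/(\Delta+2)$. Obtain $\Theta'$ from $\Theta$ by deleting the rows and columns of all vertices that belong to a large coordinate. Then $\|\Theta'\|\le\eta$. Passing to a submatrix cannot increase singular values, so
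$$
\log\det(I+\Theta^2)\ge(1-\eta^2)\operatorname{tr}\Theta'^2.\tag{4.8}
$$
Next, partition the vertices into $\Delta^2+1$ classes such that vertices in one class are at distance at least three. The columns of $\Theta$ in one class are orthogonal. Applying the same singular value comparison to each class and averaging gives
$$
\log\det(I+\Theta^2)\ge\frac1{\Delta^2+1}\sum_u\log(1+|\Theta e_u|^2)\ge c_\Delta\sum_a\log(1+\theta_a^2),\tag{4.9}
$$
where $\Theta e_u$ is the column of $u$.

Combine (4.8) and (4.9) with weights $1-\eta$ and $\eta$. For a fixed set of large coordinates, the resulting bound on the integrand factorizes. Relative to its contribution to $\mathcal J_0$:

- a coordinate that appears in $\Theta'$ contributes at most $(1-\eta)^{-1}$;
- any other coordinate contributes at most a constant $C$, depending on $\eta$ and $\Delta$;
- a large coordinate contributes at most $e^{-cd}$.

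Each large coordinate removes at most $2\Delta+2$ coordinates from $\Theta'$. Summing over the set of large coordinates,
$$
\mathcal J\le\mathcal J_0\,(1-\eta)^{-n-m}\big(1+C^{2\Delta+2}e^{-cd}\big)^{n+m}.
$$
As $\eta$ is arbitrary, $\tilde f\le e^{o(n)}(4\pi d)^{-n/2}(2\pi d)^{-m/2}$. Insert this and (4.7) in (4.6), and compare with (4.5). ∎

### 4.3. Construction of the coupling

*Proof of Theorem 2.1(a).* Fix $K\ge1$ and a small $\eta>0$. We construct couplings with
$$
\limsup\mathbb E\,\mathsf d_K\le CK^2\sqrt\eta.
$$
This suffices by a diagonal argument, since $\mathsf d_K$ increases with $K$.

*Step 1: parameters.* Let $\varphi(y,\cdot)$ be the density of $y+\tau^2/2+\tau Z$. It satisfies
$$
\int e^y\varphi(y,y')\,dy=e^{y'}.\tag{4.10}
$$
Put $r(y)=\mathbb P(y+\tau^2/2+\tau Z\le\log K)$ and $\mathcal I=[\tau^2/4,\tau^2]$. The integrand in (4.10) is proportional to the $N(y'+\tau^2/2,\tau^2)$ density. So we can fix $\tau$ large enough that
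$$
r\le\eta\ \text{ on }\mathcal I,\qquad\int_{\mathcal I}e^yr(y)\,dy\ge(1-\eta)K.\tag{4.11}
$$

Let $\mathsf G_0=\{e:y_e\in\mathcal I\}$. Obtain $\mathsf G$ from $\mathsf G_0$ by deleting all edges at vertices of degree above $\Delta$ and all edges on cycles shorter than $\gamma_n$.

The degrees of $\mathsf G_0$ are binomial with bounded mean. Since $\mathbf 1\{y_e\in\mathcal I\}\le Cq/n$, Lemma 4.1 bounds the expected number of edges on short cycles by $\gamma_n^2C^{\gamma_n}ne^{-cD}=o(n)$. We can therefore fix $\Delta$ so that $\mathbb E|\mathsf G_0\setminus\mathsf G|\le\eta^2n$ for large $n$.

*Step 2: perturbing the points.* Let $\mathbf h_u$ be new independent standard Gaussian vectors, and put
$$
X'_u=\frac{X_u+\epsilon\mathbf h_u}{|X_u+\epsilon\mathbf h_u|},\qquad\epsilon=\frac\tau{\sqrt2\,d\rho}.
$$
The $X'_u$ are i.i.d. uniform, so it is enough to couple their weights $U'$ with $U^*$. Write $y'_e=\log(nU'_e)$.

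We have $\epsilon^2d\to0$. Thus $|X_u+\epsilon\mathbf h_u|^2=1+\epsilon^2d+O_{\mathbb P}(\epsilon)$ and $\epsilon^2\langle\mathbf h_u,\mathbf h_v\rangle=o_{\mathbb P}(\epsilon)$. For $uv\in\mathsf G_0$, it follows that
$$
\langle X'_u,X'_v\rangle=\langle X_u,X_v\rangle-\rho\epsilon^2d+\epsilon\big(\langle\mathbf h_u,X_v\rangle+\langle X_u,\mathbf h_v\rangle\big)+o_{\mathbb P}(\epsilon).
$$
The derivative of $\log\bar F$ in this range is $-(1+o(1))d\rho$. Therefore
$$
y'_{uv}=y_{uv}+\frac{\tau^2}2-\frac\tau{\sqrt2}\big(\langle\mathbf h_u,X_v\rangle+\langle X_u,\mathbf h_v\rangle\big)+o_{\mathbb P}(1).\tag{4.12}
$$

Condition on $X$. As $v$ ranges over the neighbors of $u$ in $\mathsf G$, the variables $\langle\mathbf h_u,X_v\rangle$ are Gaussian, with covariance equal to the Gram matrix of those neighbors. They are independent for different $u$. By (4.4) and $\rho\to0$, this Gram matrix is $I+o(1)$ for all but $o(n)$ vertices in expectation.

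Write each of these Gaussian vectors as the square root of its covariance applied to a standard Gaussian vector. We obtain variables $(Z_e)_{e\in\mathsf G}$ that are i.i.d. standard normal given $X$, such that $\tilde y_e=y_e+\tau^2/2+\tau Z_e$ satisfies
$$
\mathbb E\sum_{e\in\mathsf G}\min(|y'_e-\tilde y_e|,1)=o(n).
$$

Define $R_e=\min(e^{\tilde y_e},K)$ for $e\in\mathsf G$, and $R_e=K$ otherwise. The expected number of pairs with $nU'_e\le K$ is $K(n-1)/2$. By (4.11) and (4.12), the edges of $\mathsf G$ account for all but $2\eta Kn$ of this expectation. Hence
$$
\mathbb E\sum_e|\min(nU'_e,K)-R_e|\le2\eta K^2n+o(n).\tag{4.13}
$$

*Step 3: an entropy bound.* Let $J=\{e:R_e<K\}$, and let $\mathcal E$ be the event that
$$
\sum_{e\in\mathsf G}r(y_e)\ge(1-4\eta)\frac{Kn}2\qquad\text{and}\qquad|J|\le Kn.
$$
The $y_e$ are pairwise independent. Chebyshev's inequality, (4.11) and the bound on $\mathbb E|\mathsf G_0\setminus\mathsf G|$ give $\mathbb P(\mathcal E)\ge1-2\eta$ for large $n$.

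Fix a possible value of $J$ and of $(\tilde y_e)_{e\in J}$. Given $X$, this outcome has density
$$
\mathbf 1\{J\subseteq\mathsf G\}\prod_{e\in J}\varphi(y_e,\tilde y_e)\prod_{e\in\mathsf G\setminus J}(1-r(y_e)).
$$
On $\mathcal E$, the last product is at most
$$
e^{-(1-4\eta)Kn/2}(1-\eta)^{-Kn}\le e^{-Kn/2+4\eta Kn}.
$$
Any possible $J$ satisfies the assumptions of Proposition 4.3. Average over $X$ using that proposition and (4.10). The density of the outcome, restricted to $\mathcal E$, is at most
$$
e^{-Kn/2+4\eta Kn+o(n)}\prod_{e\in J}\frac{e^{\tilde y_e}}n.
$$
For the array $R^*_e=\min(nU^*_e,K)$, the same outcome has density at least
$$
(1-K/n)^{\binom n2}\prod_{e\in J}\frac{e^{\tilde y_e}}n.
$$
The law of $R$ given $\mathcal E$ therefore has relative entropy $\mathcal H\le4\eta Kn+o(n)$ with respect to the product law of $R^*$.

*Step 4: from entropy to a coupling.* Let $P$ be a probability measure with an atom of mass $1-p$. Let $P'$ have relative entropy $H$ with respect to $P$, and put $h^2=\int(\sqrt{dP'}-\sqrt{dP})^2$, so that $h^2\le H$. Cauchy–Schwarz on the complement of the atom gives
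$$
d_{\mathrm{TV}}(P',P)\le h(2\sqrt p+h)\le2\sqrt{pH}+H.
$$
As in [18], reveal the coordinates of $R$ one at a time under the law conditioned on $\mathcal E$. Couple the conditional law of each coordinate maximally with the law of $R^*_e$, for which $p=K/n$. By the chain rule for relative entropy and Cauchy–Schwarz, the expected number of disagreements is at most
$$
2\sqrt{Kn\mathcal H/2}+\mathcal H\le CK\sqrt\eta\,n.
$$
On $\mathcal E^c$, sample $R^*$ independently. The numbers of coordinates below $K$ in $R$ and in $R^*$ have second moments $O(K^2n^2)$. So $\mathcal E^c$ contributes at most $CK\sqrt\eta\,n$ further disagreements in expectation.

Each disagreement costs at most $K$. Sample $U^*$ conditionally on $R^*$, and combine with (4.13). ∎

*Proof of Theorem 2.1(b).* Along a subsequence, $\rho\ge\rho_0>0$. Consider
$$
\Psi(U)=\max_{\mathbf s\in\{-1,1\}^n}\sum_{u<v}s_us_v\Big((K-nU_{uv})_+-\frac{K^2}{2n}\Big),
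$$
which satisfies $|\Psi(U)-\Psi(U^*)|\le n\,\mathsf d_K(U,U^*)$. For each $\mathbf s$, the mean-field summands are independent, centered and bounded by $K$. Their total variance is at most $K^3n/6$. Bernstein's inequality and a union bound give $\mathbb E\Psi(U^*)\le CK^{3/2}n$ for $K\ge1$.

In the Euclidean model, take $s_u$ to be the sign of the first coordinate of $X_u$. Then $\mathbb Es_us_v=0$, while
$$
\mathbb E[s_us_v\mid\langle X_u,X_v\rangle=z]=\frac2\pi\arcsin z.
$$
By (4.3), $\mathbb E\Psi(U)\ge\rho_0K^2n/8$ for large $n$ in the subsequence. Choose $K$ large. ∎

*Proof of Corollary 2.2.* Let $\psi$ be constant on $[K,\infty)$. The supremum is at most $\sum_e|\psi(nU_e)-\psi(nU^*_e)|$. If $\psi$ is Lipschitz, this is at most $Cn\,\mathsf d_K$. In general, approximate $\psi$ uniformly on $[0,K]$ by a Lipschitz function with the same value at $K$. Only $O(n)$ edges in expectation are affected by the approximation. ∎

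### 4.4. Shortest paths for positive powers

In this section, the weight of a path is the sum of its rescaled edge weights $\xi$. Let $\phi\ge0$ be a function of the positions along a path with $k=O(L)$ edges. Summing over such paths from $1$ to $n$,
$$
\mathbb E\sum_\pi\phi(\pi)=\frac{1+o(1)}n\,\mathbb E\big[e^{S_k}\phi(Y_0,\ldots,Y_k)\big].\tag{4.14}
$$
For every $k$, the expected number of $k$-edge paths of weight at most $w$ is at most $n^{-1}\int_0^we^t\nu^{*k}(dt)$. This has two consequences.

First, the renewal measure $\sum_k\nu^{*k}$ gives uniformly bounded mass to unit intervals. So, between two independent uniform points,
$$
\mathbb E\,\#\{\text{paths of weight at most }w\}\le Ce^w/n.\tag{4.15}
$$
Second, for each $b_0$ there is a constant $A$ such that, w.h.p., no path from $1$ to $n$ of weight at most $b_0L$ has more than $AL$ edges.

*Proof of Theorem 2.3(b).* Fix $b_0$, and consider paths of weight at most $b_0L$ with at most $AL$ edges. By (4.1), every step has inner product $z>0$ with
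$$
1-z^2\le v:=n^{-(2-\varepsilon/2)/d}.
$$
The assumption on $d$ gives $Lv\to0$ and $d/(L^2v)\to\infty$.

Condition on the step weights and apply (4.4) to $\langle Y_0,Y_i\rangle$. The total drift is at most $ALv=o(1)$. The martingale part is sub-Gaussian with variance proxy $ALv/(d-1)$. Hence, for large $n$,
$$
\mathbb P\big(\langle Y_0,Y_k\rangle\le1/2\mid\text{step weights}\big)\le e^{-cd/(Lv)},
$$
which is smaller than every power of $n$. By (4.14), w.h.p. no such path exists when $\langle X_1,X_n\rangle\le1/2$. This last inequality itself holds w.h.p. ∎

From now on, assume $d\ge(2+\varepsilon)L/\log L$, and take $A$ corresponding to $b_0=2$. Fix $t_0>0$. Let $\mathcal L$ be the set of paths from $1$ to $n$ with at most $AL$ edges and weight in $[L-t_0,L+t_0]$.

An *excursion* of $\pi\in\mathcal L$ is a path with at most $AL$ edges that joins two vertices $u,v$ of $\pi$, is otherwise disjoint from $\pi$, and is not an edge of $\pi$. Let $h(u,v)$ be the weight of $\pi$ between $u$ and $v$. Given $b>0$, call the excursion *cheap* if its weight is at most
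$$
\max\big\{k_0,\ \min\{L-b,\ h(u,v)+2t_0\}\big\}.
$$

**Lemma 4.4 (Few cheap excursions).** *The expected number of $\pi\in\mathcal L$ that have a cheap excursion is at most $Ce^{-b/2}+o(1)$, where $C$ depends only on $t_0$ and $\beta$.*

*Proof.* By (4.14), it suffices to bound the sum over $k\le AL$ of the probability that $|S_k-L|\le t_0$ and $(Y_0,\ldots,Y_k)$ has a cheap excursion. Excursions may use at most $n$ further independent uniform points. Let the endpoints of the excursion be $Y_i$ and $Y_j$, with $i<j$.

*Case $j-i\le k_0$.* Outside an event of probability $L^{O(1)}e^{-ck_0}$, every stretch of at most $k_0$ steps has weight at most $Ck_0$. Given the walk, the expected number of $m$-edge excursions of weight at most $w$ is at most $e^wq^m(Y_i,Y_j)/n$.

Moreover, $\mathbb Eq^m(Y_i,Y_j)=q^{j-i+m}(x,x)$, and $j-i+m\ge3$. By Lemma 4.1, this case contributes at most
$$
L^{O(1)}\big(e^{-ck_0}+e^{Ck_0-cD}\big).
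$$
This tends to zero, since $k_0=o(D)$.

*Case $j-i>k_0$.* By Lemma 4.2(a), there is a uniform point $Y'$, independent of $Y_i$, of all step weights and of the further points, such that
$$
|Y_j-Y'|\le d^{-1}\exp(-L^{\alpha/2}/2)
$$
outside an event whose probability is smaller than every power of $L$. By Lemma 4.2(b), moving the endpoint of a cheap excursion from $Y_j$ to $Y'$ then increases its weight by at most one.

Apply (4.15) conditionally on the step weights, and bound the minimum in the definition of cheap by the average of its two terms. When $|S_k-L|\le t_0$, the probability of a path of the required weight from $Y_i$ to $Y'$ is at most
$$
Ce^{k_0}/n+Ce^{-b/2}\,e^{-S_i/2}\,e^{-(S_k-S_j)/2}.
$$
The first term sums to $o(1)$. For the second, condition on the first $i$ and last $k-j$ step weights. Summing the probability of $|S_k-L|\le t_0$ over $j-i$ gives at most a constant, by the renewal bound. The remaining sum is $(\sum_i\mathbb Ee^{-S_i/2})^2$, which is finite. ∎

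We also need a form of the Stein–Chen bound. Let $I_\pi$ be indicators indexed by tuples of vertices, each a function of the positions of its own vertices, with all positions i.i.d. Put $N=\sum I_\pi$ and $\Lambda=\mathbb EN$. Let $N_\pi$ count the successful tuples that are disjoint from $\pi$. Then
$$
d_{\mathrm{TV}}(N,\operatorname{Poi}(\Lambda))\le2\sum_\pi\mathbb EI_\pi\;\mathbb P(N\ne N_\pi)+2\sum_\pi\mathbb P(I_\pi=1,\ N\ne N_\pi+1).\tag{4.16}
$$
Indeed, $I_\pi$ and $N_\pi$ are independent, and the solution of the Poisson Stein equation is bounded by one [4, Lemma 1.1.1].

*Proof of Theorem 2.3(a).* To a path from $1$ to $n$ with weight $w$ and $k$ edges, assign the point
$$
\Big(w-L,\ \frac{k-\beta L}{\beta\sqrt L}\Big).
$$
Let $N(\mathcal B)$ count these points in $\mathcal B$, and put $\mu(dt,dz)=\beta e^t\,dt\,\mathbb P(Z\in dz)$.

Fix a finite union $\mathcal B$ of bounded rectangles, and choose $t_0$ so that $\mathcal B\subset[-t_0,t_0]\times\mathbb R$. By (4.14) and the local central limit theorem for Gamma densities, $\mathbb EN(\mathcal B)\to\mu(\mathcal B)$. We shall prove that
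$$
\mathbb P(N(\mathcal B)=0)\to\mathbb E\exp(-MM'\mu(\mathcal B)).\tag{4.17}
$$

*Step 1: the two ends.* Fix an integer $\ell$ and $K>0$. An *end piece* is a path of $\ell$ edges that starts at $1$ or at $n$ and has all edge weights at most $K$. Explore all such edges up to depth $\ell$ from both vertices, revealing the positions of the vertices found. Call the resulting vertex set $\mathcal T$, and the information revealed $\mathcal G$.

Given $\mathcal G$, the other points are i.i.d. uniform outside the caps $\{\xi(X_u,\cdot)\le K\}$ of the explored vertices of depth below $\ell$. Each cap has measure $O(1/n)$. By Lemma 4.1, any two explored caps overlap in measure $o_{\mathbb P}(1/n)$, and w.h.p. the exploration closes no cycle. By (4.15), w.h.p. the two neighborhoods are disjoint.

The neighborhoods therefore converge to two independent copies of the Poisson tree of Section 2, restricted to depth $\ell$ and to edge weights at most $K$. Write $M_{\ell,K}$ and $M'_{\ell,K}$ for the corresponding sums of $e^{-h(v)}$ at depth $\ell$. These converge to $M$ and $M'$ as $K\to\infty$ and then $\ell\to\infty$.

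Let $N$ count those paths in $N(\mathcal B)$ that begin and finish with end pieces and whose other vertices, called *middle* vertices, lie outside $\mathcal T$. A middle vertex in $\mathcal T$ would produce an excursion of weight at most $\ell K$, which is cheap for every $b$ once $n$ is large. By (4.14) and Lemma 4.4,
$$
\mathbb E[N(\mathcal B)-N]\le C\ell\,\nu(K,\infty)+o(1).\tag{4.18}
$$

*Step 2: the conditional mean.* Consider two disjoint end pieces, with total weight $s$ and with free endpoints at positions $x$ and $y$. Let $\Lambda_s(x,y)$ be the expected number of ways to complete them to a path with point in $\mathcal B$, using $n$ fresh uniform points. Up to a factor $1+o(1)$,
$$
\Lambda_s(x,y)=\sum_k\mathbb E_x\Big[e^{S_{k-1}}\mathbf 1\Big\{\Big(s+S_{k-1}+\xi(Y_{k-1},y)-L,\ \frac{k+2\ell-\beta L}{\beta\sqrt L}\Big)\in\mathcal B\Big\}\Big].
$$
Only $k\sim\beta L$ contributes. Replace $Y_{k-1}$ by the point $Y'$ of Lemma 4.2(a). The resulting expression does not depend on $x$ or $y$, and it tends to $e^{-s}\mu(\mathcal B)$.

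By Lemma 4.2(b), the replacement changes the indicator on a set of $y$ of measure at most $dL^{O(1)}|Y_{k-1}-Y'|/n$. The indicator vanishes unless $e^{S_{k-1}}\le e^{t_0}n$. Hence
$$
\Lambda_s\to e^{-s}\mu(\mathcal B)\quad\text{in }L^1(\sigma\otimes\sigma),
$$
uniformly for bounded $s$.

The free endpoints of two specified disjoint paths are independent and uniform, and they are independent of the paths' weights. We may therefore sum this convergence over pairs of end pieces.

To pass to $\Lambda=\mathbb E[N\mid\mathcal G]$, we must keep the middle points outside the explored caps. Normalizing their law costs a factor $1+o_{\mathbb P}(1)$. A completion with a middle point in an explored cap has an excursion of weight at most $\ell K$. By the calculation in Lemma 4.4, the expected number of such completions is $o(1)$. We conclude that
$$
\Lambda\stackrel d\longrightarrow M_{\ell,K}M'_{\ell,K}\,\mu(\mathcal B).\tag{4.19}
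$$

*Step 3: Poisson approximation.* Apply (4.16) conditionally on $\mathcal G$, with each indicator viewed as a function of its middle vertices. By exchangeability, the first sum is $O_{\mathbb P}(\Lambda^2L^2/n)$. The second sum concerns paths $\pi\in\mathcal L$ with a middle vertex $v$ that is visited by another path $\pi'\in\mathcal L$.

We claim that this cannot happen if $\pi$ has no cheap excursion and each of its end pieces has weight above $b+t_0$. The path $\pi'$ consists of edges of $\pi$ and at least one excursion. Call an excursion *long* if its weight exceeds $L-b$. Every other excursion, not being cheap, weighs more than $2t_0$ plus the weight of $\pi$ between its endpoints.

If no excursion is long, then $\pi'$ is heavier than $\pi$ by more than $2t_0$, which is impossible. If some excursion is long, then the part of $\pi'$ on the other side of $v$ has weight below $b+t_0$. That part contains no long excursion and joins $v$ to $1$ or to $n$. It therefore weighs at least $h(1,v)$ or $h(v,n)$, each of which exceeds $b+t_0$. This proves the claim.

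By Lemma 4.4 and (4.14), the expectation of the second sum is thus at most
$$
Ce^{-b/2}+C\,\mathbb P(S_\ell\le b+t_0)+o(1).
$$
Combine this with (4.18) and (4.19), and let $n$, $K$, $\ell$ and $b$ tend to infinity in that order. This proves (4.17).

*Step 4: conclusion.* Convergence of void probabilities and of means on finite unions of bounded rectangles implies convergence to a simple point process [15, Theorem 4.7]. Our points therefore converge to the Cox process with intensity $MM'\mu$.

By (4.15), no points escape to $t=-\infty$. By the renewal theorem, $\mathbb EN([-t_0,t_0]\times\mathbb R)\to\mu([-t_0,t_0]\times\mathbb R)$, so none escape to $|z|=\infty$. Since $MM'>0$, the point with the least first coordinate converges in distribution, and its limit has the stated law. ∎

### 4.5. Bounded hopcounts

Put $p=1/s$. We use the following facts about independent weights from [7, Lemma 4.1 and the proof of Proposition 4.4].

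(i) For each fixed $j$, $\log F_j(w)\sim-j^{p+1}w^{-p}$ as $w\downarrow0$. In particular, $w_n(t)\sim g_s(k)L^{-s}$.

(ii) Let $1\le j\le k-2$. Two $k$-edge paths sharing $j$ edges both have weight at most $w_n(t)$ with probability at most $n^{-(2k-2-j)-c}$, for some $c>0$.

*Proof of Theorem 2.4.* Fix $t$, and call a path from $1$ to $n$ *light* if its weight is at most $w_n(t)$.

W.h.p. all edge weights exceed $(3L)^{-s}$, so light paths have a bounded number of edges. The weights along one path are independent. By (i), the expected number of light paths with $j$ edges tends to zero for each $j\ne k$. It remains to study the number $N$ of light paths with $k$ edges.

*The conditional mean.* Condition a specified $k$-edge path to be light, and let $E_i=\log(1/U_i)$ for its edges. Convexity gives
$$
\sum_iE_i\ge k^{p+1}w_n(t)^{-p}\sim(k-1)L,
$$
with asymptotic equality only if the $E_i$ are asymptotically equal. The conditioning event has probability $e^tn^{-(k-1)}$. The tail of the Gamma distribution therefore shows that $\sum E_i\le(1+o_{\mathbb P}(1))(k-1)L$.

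It follows that each $E_i$ is $(1+o_{\mathbb P}(1))(k-1)L/k$. By (4.1), the inner products along the path satisfy
$$
z_i=(1+o_{\mathbb P}(1))\sqrt{\frac{2(k-1)L}{kd}}.
$$
Let $V_j$ be the inner product of $X_1$ with the position after $j$ steps. Iterating (4.4) gives $\sqrt d\,V_{k-1}=\sqrt d\prod_{i<k}z_i+O_{\mathbb P}(1)$. Hence
$$
\sqrt d\,V_k=(1+o_{\mathbb P}(1))a_n+o_{\mathbb P}(1)+(1+o_{\mathbb P}(1))\sqrt d\,T,
$$
where $T$ is independent of the other terms. The density of $\sqrt d\,T$ converges in $L^1$ to the standard normal density. If $a_n\to a$, the conditioned law of $\sqrt d\,V_k$ thus converges to $N(a,1)$ in total variation. Without conditioning, the limit is $N(0,1)$.

By Bayes' formula, $\Lambda=\mathbb E[N\mid X_1,X_n]$ is $(1+o(1))e^t$ times the likelihood ratio of these two laws, evaluated at $\sqrt d\langle X_1,X_n\rangle$. Therefore
$$
\Lambda\stackrel d\longrightarrow e^{\,t+aZ-a^2/2}.\tag{4.20}
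$$
If $a_n\to\infty$, the conditioned law escapes to infinity. Then $\Lambda\stackrel{\mathbb P}\longrightarrow0$, which proves (b).

*Overlapping paths.* For a fixed number $m$ of uniform points, the off-diagonal entries $(z_{uv})$ of the Gram matrix have density
$$
(1+o(1))\Big(\frac d{2\pi}\Big)^{m(m-1)/4}\det(\mathrm{Gram})^{(d-m-1)/2}.
$$
Suppose $\max|z_{uv}|\le C_1\sqrt{L/d}$. Then
$$
\log\det(\mathrm{Gram})=-\sum_{u<v}z_{uv}^2+O\big((L/d)^{3/2}\big).
$$
Since $d/L\to\infty$, the density is at most $n^{o(1)}\prod f(z_{uv})$ on this set. For $C_1$ large, its complement has probability at most $n^{-2k}$. So any event determined by the weights of two $k$-edge paths has probability at most $n^{o(1)}$ times its mean-field probability, plus $n^{-2k}$.

There are $O(n^{2k-2-j})$ pairs of distinct paths sharing $j$ edges, for $1\le j\le k-2$, and sharing exactly $k-1$ edges is impossible. There are $O(n^{2k-3})$ pairs sharing an interior vertex but no edge, each with mean-field probability $e^{2t}n^{-2(k-1)}$ of both being light. By (ii), the expected number of pairs of distinct light paths sharing an interior vertex tends to zero.

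Apply (4.16) conditionally on $X_1$ and $X_n$. The first sum is $O(\Lambda^2/n)$, and the second tends to zero in expectation. Together with (4.20), this gives
$$
\mathbb P(W_n>w_n(t))\to\mathbb E\exp\big(-e^{\,t+aZ-a^2/2}\big).
$$
The limit tends to zero as $t\to\infty$. For each $t$, w.h.p. all light paths have $k$ edges. Hence $H_n=k$ w.h.p. ∎
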